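\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Cu}{\mathrm{Cu}}

\begin{document}

\title{On de Finetti's theorem for the Cantor algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the random colorings of the countable atomless Boolean algebra whose law is invariant under all automorphisms, that is, under the homeomorphism group of the Cantor set. The ergodic ones are exactly those sampled from a rooted compact nilspace with an involution of a special kind, which we call antipodal. As a consequence we classify the processes indexed by finite sets whose law is preserved by passing to disjoint unions. The main step of the proof glues local extensions of a process, one for each point of the Cantor set, into an extension which is invariant under the whole group.
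\end{abstract}

\tableofcontents

\section{Introduction}

Let a group act on a countable set $M$. The basic problem of exchangeability theory \cite{Al} is to describe the processes $(X_a)_{a\in M}$ with invariant law. For the full symmetric group de Finetti's theorem says that the ergodic ones are i.i.d. The earlier results closest to this paper are the following three.

\medskip

\noindent 1.) Jahel and Tsankov \cite{JT} obtained the conclusion of de Finetti's theorem for every transitive $\aleph_0$-categorical structure with weak elimination of imaginaries and \emph{no algebraicity}. The last condition says that the pointwise stabilizer of a finite set has no finite orbit outside of that set.

\noindent 2.) Candela and Szegedy \cite{CS} described the processes on the infinite discrete cube which have the same law on all affine subcubes of a given dimension. They are built from compact nilspaces.

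\noindent 3.) Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} treated the affine group of $\mathbb{F}_2^\omega$, a case proposed by Austin \cite{Au1}.

\medskip

Next to vector spaces over finite fields, the standard $\aleph_0$-categorical structure with algebraicity is the countable atomless Boolean algebra. The above results leave the problem open for this structure, and we solve it here.

Let $C$ be the Cantor set, let $\B$ be the Boolean algebra of its clopen subsets and let $\B^*=\B\setminus\{\emptyset,C\}$. We write $\bar a=C\setminus a$. The automorphism group of $\B$ is $G=\mathrm{Homeo}(C)$. A process $(X_a)_{a\in\B^*}$ with values in a standard Borel space $S$ is {\bf invariant} if its law is $G$-invariant. It is {\bf ergodic} if its law is an extreme point of the set of invariant laws.

Every isomorphism between finite subalgebras of $\B$ extends to an element of $G$. Thus invariance means that isomorphic finite configurations have the same law. We fix a countable subgroup $G_0\leq G$ which contains an extension of each such isomorphism. It has the same invariant laws as $G$, so every invariant law is a mixture of ergodic ones.

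To state the classification we need nilspaces, which were introduced in \cite{ACS}. A {\bf cube morphism} is a map $\{0,1\}^m\to\{0,1\}^n$ each of whose coordinates is $0$, $1$, $v_j$ or $1-v_j$ for some $j$. A {\bf facet} of a cube is a face of codimension one.

\begin{definition}[Nilspaces]
A nilspace is a set $N$ with sets $\Cu^n(N)$ of maps $\{0,1\}^n\to N$, called cubes, such that the following hold.
\begin{enumerate}
\item If $q$ is a cube and $\phi$ is a cube morphism then $q\circ\phi$ is a cube.
\item Every map $\{0,1\}\to N$ is a cube.
\item Every corner extends to a cube. Here a corner is a map defined at all but one vertex of $\{0,1\}^n$ which is a cube on each facet avoiding that vertex.
\end{enumerate}
It is $k$-step if the extension is unique for $n=k+1$. It is compact if $N$ is a compact metrizable space and the sets $\Cu^n(N)$ are closed.
\end{definition}

Our compact nilspaces need not be of finite step, but they are always assumed to be the inverse limits of their canonical finite step factors. The set $\Cu^n_x(N)$ of cubes with $q(0)=x$ then carries a Haar probability measure. The additional structure needed for the Boolean algebra is the following. We write $\bar v$ for the vertex opposite to $v$.

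\begin{definition}[Antipodal nilspaces]
An antipodal nilspace is a compact nilspace $N$ with a continuous cube preserving involution $\iota:N\to N$ such that for every $n$ and every $q\in\Cu^n(N)$ the map
$$q^\sharp(v,0)=q(v),\qquad q^\sharp(v,1)=\iota(q(\bar v))$$
belongs to $\Cu^{n+1}(N)$.
\end{definition}

Fix such an $(N,\iota)$ and a root $x_0\in N$. A finite subalgebra $A\subset\B$ with $n+1$ atoms is a copy of $\{0,1\}^{n+1}$. Each atom $p$ determines a facet
$$A_p=\{a\in A:a\cap p=\emptyset\}.$$
Put a Haar random cube $q\in\Cu^n_{x_0}(N)$ on $A_p$ and extend it to $A$ as $q^\sharp$. We will see that the resulting law does not depend on $p$, and that these laws are consistent as $A$ varies. They define a random map $c:\B\to N$ with $c(\emptyset)=x_0$ and $c(\bar a)=\iota(c(a))$.

Let $\kappa:N\to\Prob(S\times S)$ be a Borel map such that, for almost every $x$, the measure $\kappa(\iota x)$ is obtained from $\kappa(x)$ by exchanging the two coordinates. Given $c$, choose $(X_a,X_{\bar a})$ with law $\kappa(c(a))$, independently for the different pairs $\{a,\bar a\}$. We denote the law of $X$ by $\mathcal{L}(N,\iota,x_0,\kappa)$.

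\begin{theorem}[Main theorem]\label{main}
The laws of the ergodic invariant processes on $\B^*$ are exactly the measures $\mathcal{L}(N,\iota,x_0,\kappa)$.
\end{theorem}

The theorem concerns colorings of elements. We do not treat random relations of higher arity on $\B$.

If we forget complements then the involution disappears. A process $(X_I)$ indexed by the nonempty finite subsets of $\mathbb{N}$ is {\bf union invariant} if, for all disjoint nonempty finite sets $I_1,I_2,\dots$, the process $J\mapsto X_{\bigcup_{j\in J}I_j}$ has the same law as $X$. This is the symmetry that appears in the finite unions theorems of Folkman and Hindman. The Haar measures on the spaces $\Cu^n_{x_0}(N)$ are consistent. They define a random map $q$ from the finite subsets of $\mathbb{N}$ to $N$, the Haar cube rooted at $x_0$.

\begin{theorem}[Finite unions]\label{unions}
A law is extreme among the union invariant laws if and only if it arises as follows. Take a compact nilspace $N$, a point $x_0\in N$ and a Borel map $\kappa:N\to\Prob(S)$. Let $q$ be the Haar cube rooted at $x_0$ and, given $q$, let the $X_I$ be independent with laws $\kappa(q(I))$.
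\end{theorem}

We now describe the method. Our main external tool is the structure theorem for cubic couplings \cite{CS}. It requires a conditional independence property which is not guaranteed by invariance. On the infinite discrete cube one gets this property by setting aside infinitely many spare coordinates and recording at each vertex how the process behaves in these directions \cite[Section 6]{CS}. In $\B$ there are no spare coordinates, since every nonempty set meets $a$ or $\bar a$. They do exist for the sets avoiding a fixed point $z\in C$. However the choice of $z$ destroys the symmetry, and we cannot average over $z$ because $C$ has no $G$-invariant probability measure.

We show that the extensions belonging to the different points $z$ can be glued together canonically (Lemma~\ref{glue}). This gives an invariant extension to which \cite{CS} applies. The cubic coupling only describes cubes that stay away from $\emptyset$ and $C$, so in the second half of the proof we recover the root, the involution and the full law.

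\subsection{Random measures and random cuts}

Let $Z$ be a compact abelian group. With the polynomials of degree at most $k$ on $\{0,1\}^n$ as cubes, it is a $k$-step nilspace. The involution $\iota(x)=(-1)^kx$ is antipodal, because $(-1)^kq(\bar v)-q(v)$ has degree at most $k-1$.

For $k=1$ we get $c(a)=x_0+m(a)$, where $m$ is a uniformly random finitely additive $Z$-valued measure of total mass $-2x_0$. If $p_1,p_2,p_3$ partition $C$ then
$$c(p_1)+c(p_2)+c(p_3)=x_0.$$
Hence different roots give different laws. On the other hand, the law of $c$ on an interval $\{a:b\subseteq a\subseteq b'\}$ with $b,b'\in\B^*$ does not depend on $x_0$. So an invariant process is not determined by its restrictions to proper intervals, which are the part of it that the exchangeability theorem of \cite{CS} can describe.

For $k=2$, $Z=\mathbb{R}/\mathbb{Z}$ and $x_0=0$ we get a random cut function. On a finite subalgebra it is obtained by giving independent uniform weights to the pairs of atoms and letting $c(a)$ be the total weight of the pairs separated by $a$.

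\subsection{An example on the Heisenberg manifold}

Let $H$ be the real Heisenberg group with central coordinate $z$, and let $\Gamma$ be its integer lattice. Put $H_0=H_1=H$, let $H_2$ be the center and let $H_i$ be trivial for $i>2$. For a face $F$ let $g^F$ be the map equal to $g$ on $F$ and to $1$ elsewhere. The cubes of $H$ form the group generated by the maps $g^F$ with $g\in H_{\mathrm{codim}F}$, and their projections are the cubes of $H/\Gamma$. Two cubes $q,q'$ of $H$ are opposite facets of a cube if and only if $q^{-1}q'$ lies in the normal subgroup generated by the $g^F$ with $g\in H_{\mathrm{codim}F+1}$ (see \cite[Section 2.2]{C1}).

The automorphism $\iota(x,y,z)=(-x,-y,z)$ preserves $\Gamma$ and acts on $H_i/H_{i+1}$ as $(-1)^i$. It follows that the automorphism which sends $q$ to $v\mapsto\iota(q(\bar v))$ fixes every generator modulo the above normal subgroup. Thus $(H/\Gamma,\iota)$ is an antipodal nilspace.

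\section{Nilspaces, cubic couplings and antipodal maps}

\subsection{Compact nilspaces}

By a {\bf tower} we mean the inverse limit of compact metrizable spaces $T_0\leftarrow T_1\leftarrow\cdots$, where $T_0$ is a point and each $T_k\to T_{k-1}$ is the quotient by a free continuous action of a compact abelian group. We call this group the $k$-th structure group. The Haar measure of the tower is the unique probability measure whose image on each $T_k$ is invariant under the $k$-th structure group. It has full support. Uniqueness gives the next lemma at once.

\begin{lemma}\label{haar}
Suppose that a map between two towers is induced by continuous maps $\Phi_k$ between their levels. If $\Phi_k(x+u)=\Phi_k(x)+\beta_k(u)$ with surjective homomorphisms $\beta_k$ between the structure groups, then the map preserves Haar measure.
\end{lemma}

Let $N$ be a compact nilspace with $k$-step factors $N_k$. We use the following known facts. For (N1)--(N4) see \cite{ACS}, \cite[Chapter 3]{C1} and \cite[Sections 2.1, 2.2]{C2}. For (N5) see \cite[Section 2.8]{Sz}.

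\begin{itemize}
\item[(N1)] $N$ is a tower with levels $N_k$ and structure groups $Z_k$. The space $\Cu^n(N)$ is a tower with levels $\Cu^n(N_k)$. Its $k$-th structure group consists of the polynomials $\{0,1\}^n\to Z_k$ of degree at most $k$. The same holds for $\Cu^n_x(N)$ with the polynomials vanishing at $0$. We denote the two Haar measures by $\nu^n$ and $\nu^n_x$.
\item[(N2)] In $N_k$, a corner of dimension at least $k+1$ has a unique completion, which depends continuously on the corner. Also in $N_k$, the measures $\nu^n_x$ depend weakly continuously on $x$ and they disintegrate $\nu^n$ over the vertex $0$.
\item[(N3)] A continuous cube preserving map $\iota:N\to N$ induces such maps on the $N_k$. They satisfy $\iota(x+z)=\iota(x)+\alpha_k(z)$ with continuous endomorphisms $\alpha_k$ of $Z_k$.
\item[(N4)] A cube on a facet, together with an arbitrary value at one vertex outside of this facet, extends to a cube.
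\item[(N5)] For a bounded function $f$ on $N$ put
\begin{equation}\label{seminorm}
\|f\|_{U^m}^{2^m}=\int\prod_{v\in\{0,1\}^m}\mathcal{C}^{|v|}f(q(v))\,d\nu^m(q),
\end{equation}
where $\mathcal{C}$ is complex conjugation and $|v|=\sum v_i$. Then $\|f\|_{U^{k+1}}=0$ if and only if $\E(f|N_k)=0$.
\end{itemize}

\begin{lemma}\label{restrict}
Let $I_1,\dots,I_m$ be disjoint nonempty subsets of $[n]$, and let $\phi(v)$ be the indicator vector of $\bigcup_{v_j=1}I_j$. Then $q\mapsto q\circ\phi$ takes $\nu^n_x$ to $\nu^m_x$. In particular, under $\nu^n_x$ each $q(v)$ with $v\neq0$ is Haar distributed in $N$.
\end{lemma}

\begin{proof}
Keeping one coordinate from each $I_j$ gives a left inverse $r$ of $\phi$. A polynomial $u$ vanishing at $0$ is the restriction of $u\circ r$, which has the same degree and vanishes at $0$. So Lemma~\ref{haar} applies.
\end{proof}

The next lemma rests on the continuity of corner convolutions (see \cite{Sz}), whose short proof we include.

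\begin{lemma}\label{cont}
Let $N$ be $k$-step and let $\tau:N\to N$ be a Borel map. Assume that for every $n$ the map $q\mapsto\tau\circ q$ preserves $\nu^n$. Then $\tau$ agrees almost everywhere with a continuous cube preserving map.
\end{lemma}

\begin{proof}
Let $\eta_x$ be the law of $(\tau(q(v)))_{v\neq0}$ when $q$ has law $\nu^{k+1}_x$. For bounded Borel functions $f_v$ the integral $\int\prod_{v\neq0}f_v(q(v))\,d\nu_x^{k+1}$ is continuous in $x$. Indeed, for continuous $f_v$ this is (N2). By Lemma~\ref{restrict}, bounded approximation of the $f_v$ in $L^1$ approximates the integral uniformly in $x$. It follows that $x\mapsto\eta_x$ is weakly continuous.

For almost every $x$, the measure $\eta_x$ is concentrated on the closed set of corners, and completion takes it to the point mass at $\tau(x)$. These points $x$ are dense. Hence every $\eta_x$ is concentrated on corners, and completion takes it to the point mass at some $\tau'(x)$, where $\tau'$ is continuous and equals $\tau$ almost everywhere. Finally $\tau'\circ q$ is a cube for almost every cube $q$, and thus for every cube $q$.
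\end{proof}

\subsection{Cubic couplings}

Let $(\Omega,\lambda)$ be a standard Borel probability space. A {\bf cubic coupling} on it is a sequence of probability measures $\mu^n$ on $\Omega^{\{0,1\}^n}$, with $\mu^0=\lambda$, which satisfies the following axioms.

\begin{enumerate}
\item {\bf (Consistency)} Composition with an injective cube morphism $\{0,1\}^m\to\{0,1\}^n$ takes $\mu^n$ to $\mu^m$.
\item {\bf (Ergodicity)} $\mu^1=\lambda\times\lambda$.
\item {\bf (Conditional independence)} Under $\mu^n$, the coordinates in two intersecting facets are conditionally independent given the coordinates in their intersection.
\end{enumerate}

For bounded $f$ on $\Omega$ we define $\|f\|_{U^m}$ by (\ref{seminorm}) with $\mu^m$ in place of $\nu^m$. The following is \cite[Theorem 1.1]{CS}. The nilspace is constructed there as an inverse limit of finite step ones.

\begin{theorem}[Candela, Szegedy]\label{CS}
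For every cubic coupling there is a compact nilspace $N$ and a measurable map $\gamma:\Omega\to N$ which, applied coordinatewise, takes each $\mu^n$ to $\nu^n$. Moreover, for all bounded $f_v$,
$$\int\prod_vf_v(\omega_v)\,d\mu^n=\int\prod_v\E(f_v|\gamma)(\omega_v)\,d\mu^n.$$
\end{theorem}

Let $\gamma_k$ be the composition of $\gamma$ with the projection to $N_k$. By the theorem and (N5),
\begin{equation}\label{char}
\|f\|_{U^{k+1}}=0\quad\Longleftrightarrow\quad\E(f|\gamma_k)=0.
\end{equation}

\subsection{The process of an antipodal nilspace}

Here we prove the easier half of Theorem~\ref{main}.

\begin{proposition}\label{easy}
The measure $\mathcal{L}(N,\iota,x_0,\kappa)$ is well defined, invariant and ergodic.
\end{proposition}

\begin{proof}
Cubes of $N_k$ lift to $N$, so every $(N_k,\iota)$ is antipodal. For a finite subalgebra $A$ let $E_k(A)$ be the set of cubes $c:A\to N_k$ such that $c(\emptyset)$ is the image of $x_0$ and $c(\bar a)=\iota(c(a))$ for all $a$. By the antipodal property, restriction to a facet $A_p$ is a bijection from $E_k(A)$ onto the rooted cubes on $A_p$.

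These bijections commute with the projections between levels. The fibres of $E_k(A)\to E_{k-1}(A)$ are the orbits of the group of polynomials $u:A\to Z_k$ of degree at most $k$ with $u(\emptyset)=0$ and $u(\bar a)=\alpha_k(u(a))$. So the $E_k(A)$ form a tower, and restriction to $A_p$ is an isomorphism of towers. The law of $c|_A$ defined in the introduction is therefore the Haar measure of this tower, which does not depend on $p$.

If $A\subseteq A'$, choose an atom $p'$ of $A'$ inside $p$. Then $A_p\subseteq A'_{p'}$, and Lemma~\ref{restrict} shows that the laws on $A$ and $A'$ are consistent. The construction respects isomorphisms of finite subalgebras, so the law of $c$ is invariant. Each $c(a)$ with $a\in\B^*$ is Haar distributed. Hence the symmetry of $\kappa$ makes the law of $X$ well defined and invariant.

To prove ergodicity, fix $A$ and choose $g\in G_0$ such that every atom of $A'=gA$ meets every atom of $A$. Let $D$ be the algebra generated by $A$ and $A'$, and take atoms $p\in A$ and $p'\in A'$. Define $r:D\to A$ by $r(d)\cap p'=d\cap p'$, and $r':D\to A'$ by $r'(d)\cap p=d\cap p$. Both maps are coordinate projections. The map $r$ is the identity on $A$ and sends $A'_{p'}$ to $\emptyset$, and symmetrically for $r'$.

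If $u,u'$ are polynomials on $A_p,A'_{p'}$ vanishing at $\emptyset$, then the polynomial $u\circ r+u'\circ r'$ on $D_{p\cap p'}$ extends both. By Lemma~\ref{haar} the restrictions of $c$ to $A$ and to $A'$ are independent. Since $A\cap A'=\{\emptyset,C\}$, the same is true for $X$. Thus every event depending on finitely many coordinates is independent of one of its translates. By approximation, every $G_0$-invariant event has probability $0$ or $1$.
\end{proof}

\section{Invariant processes and their extensions}

\subsection{Interior cubes}

An {\bf interior cube} of dimension $n\geq0$ is a map
$$q(v)=b\cup\bigcup_{v_i=1}t_i\qquad(v\in\{0,1\}^n),$$
where $b,t_1,\dots,t_n$ are disjoint nonempty clopen sets whose union is not $C$. We denote the complement of this union by $D(q)$.

Let $\omega$ be an invariant process with values in $\Omega$. The law of $(\omega_{q(v)})_v$ depends only on $n$. We call it the {\bf interior law} $\mu^n$, and we put $\lambda=\mu^0$. For a clopen set $s\subsetneq D(q)$ we write
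$$\omega(q,s)=(\omega_{q(v)\cup s})_{v\in\{0,1\}^n}.$$

Automorphisms of $\B$ preserve inclusion, so they cannot reflect an interior cube. Nevertheless the laws $\mu^n$ are invariant under reflections.

\begin{lemma}\label{consistent}
The interior laws of an invariant process satisfy the consistency axiom.
\end{lemma}

\begin{proof}
If an injective cube morphism $\phi$ has no coordinate of the form $1-v_j$, then $q\circ\phi$ is interior whenever $q$ is. Any injective cube morphism is such a $\phi$ followed by reflections. So it is enough to show that $\mu^{n+1}$ is invariant under the reflection of the last coordinate.

Take an interior $n$-cube $q$ and a chain $u_1\subsetneq u_2\subsetneq\cdots$ of clopen subsets of $D(q)$. By invariance, all subsequences of $(\omega(q,u_i))_{i\geq1}$ have the same law. By Ryll-Nardzewski's theorem \cite[Theorem 1.1]{Ka} such a sequence is exchangeable. Its first two terms have joint law $\mu^{n+1}$, which proves the lemma.
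\end{proof}

The next lemma is a form of the usual Cauchy--Schwarz estimate by box norms.

\begin{lemma}\label{box}
Let $a\in\B^*$, and let $A_1,\dots,A_m$ be finite subalgebras none of which contains $a$, where $m\geq1$. Let $g_i$ be a function of $(\omega_b)_{b\in A_i\cap\B^*}$ with $|g_i|\leq1$. Then for every bounded $f$ on $\Omega$,
$$|\E(f(\omega_a)g_1\cdots g_m)|\leq\|f\|_{U^m}.$$
\end{lemma}

\begin{proof}
Let $A$ be generated by $a$ and the $A_i$. Since $a\notin A_i$, some atom of $A_i$ meets both $a$ and $\bar a$. It contains atoms $p_i\subseteq\bar a$ and $p'_i\subseteq a$ of $A$. Choose pairwise disjoint nonempty clopen sets $t_{i,j}\subset p_i$, for $i\in[m]$ and $j\in[L]$, which together do not cover any atom of $A$.

For $l\in[L]^m$ let $\theta_l:A\to\B$ be the embedding which, for every $i$, removes $t_{i,l_i}$ from $p_i$ and adds it to $p'_i$. Then $\theta_l(a)=a\cup\bigcup_it_{i,l_i}$. An element of $A_i$ contains both or neither of $p_i,p'_i$, so the restriction of $\theta_l$ to $A_i$ does not depend on $l_i$.

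The expectation in the lemma does not change if we apply $\theta_l$ to all indices. Average over $l$ and apply the Cauchy--Schwarz inequality $m$ times, eliminating the factor $g_i$ by doubling $l_i$. We get
$$|\E(f(\omega_a)g_1\cdots g_m)|^{2^m}\leq L^{-2m}\sum_{l^0,l^1\in[L]^m}\E\prod_{v\in\{0,1\}^m}\mathcal{C}^{|v|}f(\omega_{a(v)}),$$
where $a(v)=a\cup\bigcup_it_{i,l_i^{v_i}}$. If $l^0_i\neq l^1_i$ for all $i$, then $v\mapsto a(v)$ is an interior $2m$-cube composed with the morphism $v\mapsto(1-v_i,v_i)_{i\in[m]}$. By Lemma~\ref{consistent} the corresponding term is $\|f\|_{U^m}^{2^m}$. The proportion of the other terms is at most $m/L$. Let $L\to\infty$.
\end{proof}

\subsection{Gluing local extensions}

We want to attach to each $a$ the values of a process at $a\cup s_1,a\cup s_2,\dots$, where the sets $s_i$ are disjoint from every $a\in\B^*$. Such sets do not exist. The next lemma provides invariant variables which behave as if they did.

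\begin{lemma}[Gluing]\label{glue}
Let $Y$ be an invariant process with values in $\Omega$. It extends to an invariant process $(Y_a,Y'_a)_{a\in\B^*}$, where $Y'_a=(Y'_{a,i})_{i\geq1}\in\Omega^{\mathbb{N}}$, with the following property. Suppose that $a_1,\dots,a_r\in\B^*$ do not cover $C$, and that $s_1,s_2,\dots$ are disjoint nonempty clopen sets outside of their union. Then
\begin{equation}\label{local}
\bigl(Y_{a_j},(Y'_{a_j,i})_{i\geq1}\bigr)_{j\leq r}\quad\text{has the same law as}\quad\bigl(Y_{a_j},(Y_{a_j\cup s_i})_{i\geq1}\bigr)_{j\leq r}.
\end{equation}
\end{lemma}

\begin{proof}
For a finite nonempty set $F\subset C$ let
$$R_F=\{a\in\B^*:a\cap F=\emptyset\},$$
and write $R_z=R_{\{z\}}$. Note that $R_F\cap R_{F'}=R_{F\cup F'}$.

The second law in (\ref{local}) does not depend on the choice of the $s_i$. So (\ref{local}) defines a law $\rho_F$ for $(Y,Y')$ on $R_F$. These laws are compatible under restriction, and their $Y$-marginals are the given ones. By the invariance of $Y$, the law at $a_1,\dots,a_r$ depends only on the isomorphism type of the ring of sets generated by $a_1,\dots,a_r$, with these generators marked.

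\medskip

\noindent{\bf Claim 1.} {\it Let $F,F_1,\dots,F_r$ be finite sets containing $z$, where $r\geq0$. Under $\rho_z$, the conditional law of $Y'|_{R_F}$ is the same given either of the $\sigma$-algebras}
$$\mathcal{A}=\sigma(Y|_{R_z},Y'|_{R_{F_1}},\dots,Y'|_{R_{F_r}}),\qquad\mathcal{A}_0=\sigma(Y|_{R_F},Y'|_{R_{F\cup F_1}},\dots,Y'|_{R_{F\cup F_r}}).$$

We use the contraction argument of \cite[Lemma 1.3]{Ka}. Let $\varphi$ be a bounded real function of finitely many $Y'_a$ with $a\in R_F$. Let $\psi$ be a bounded real function of finitely many of the variables generating $\mathcal{A}$. The indices occurring in $\varphi$ and $\psi$ generate a finite ring of sets. Choose a clopen neighborhood $U$ of $F$ which is disjoint from the indices occurring in $\varphi$ and which contains no atom of this ring.

The map $a\mapsto a\setminus U$ is an embedding of the ring. It fixes the indices of $\varphi$, and it turns $\psi$ into an $\mathcal{A}_0$-measurable function $\psi'$. So $(\varphi,\psi)$ and $(\varphi,\psi')$ have the same law, and
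$$|\E(\varphi\psi)|=|\E(\varphi\psi')|\leq\|\E(\varphi|\mathcal{A}_0)\|_2\|\psi\|_2.$$
Such functions $\psi$ are dense in $L^2(\mathcal{A})$, hence $\|\E(\varphi|\mathcal{A})\|_2\leq\|\E(\varphi|\mathcal{A}_0)\|_2$. Since $\mathcal{A}_0\subseteq\mathcal{A}$, the two conditional expectations are equal. This proves the claim.

\medskip

Now fix a finite nonempty set $T\subset C$. Start with the whole process $Y$ on $\B^*$, and go through the nonempty subsets $F\subseteq T$ in an order in which every set comes after its proper supersets. At $F$ we choose a random map $W_F:R_F\to\Omega^{\mathbb{N}}$ as follows. Take the conditional law under $\rho_F$ of
$$Y'|_{R_F}\quad\text{given}\quad Y|_{R_F}\ \text{ and }\ (Y'|_{R_{F\cup\{y\}}})_{y\in T\setminus F}.$$
Evaluate it at the actual $Y|_{R_F}$ and the already chosen maps $W_{F\cup\{y\}}$, and sample $W_F$ from it using new independent randomness. The joint law of $Y$ and the $W_F$ does not depend on the order.

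\medskip

\noindent{\bf Claim 2.} {\it For $z\in T$, the law of $(Y|_{R_z},(W_F)_{F\ni z})$ is the law of $(Y|_{R_z},(Y'|_{R_F})_{F\ni z})$ under $\rho_z$.}

\medskip

We use induction along the chosen order, considering only the sets that contain $z$. Let $F$ be such a set and let $F_1,\dots,F_r$ be the earlier ones. No $F_i$ is contained in $F$, and every $F\cup\{y\}$ with $y\in T\setminus F$ is one of the $F_i$. Therefore
$$\bigcup_iR_{F\cup F_i}=\bigcup_{y\in T\setminus F}R_{F\cup\{y\}}.$$
By Claim 1, the rule used to sample $W_F$ is the conditional law under $\rho_z$ of $Y'|_{R_F}$ given $Y|_{R_z}$ and all the $Y'|_{R_{F_i}}$. This is the induction step.

\medskip

In particular, if $z\in F\subseteq F'$ then $W_{F'}$ is almost surely a restriction of $W_F$. So $W_{\{z\}}$ and $W_{\{z'\}}$ agree on $R_z\cap R_{z'}$, and these maps combine into one map $Y'$ on $\bigcup_{z\in T}R_z$. Let $P_T$ be the joint law of $Y$ and this map.

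\medskip

\noindent{\bf Claim 3.} {\it If $w\notin T$ then $P_{T\cup\{w\}}$ restricts to $P_T$.}

\medskip

Run the construction for $T\cup\{w\}$ in the following order. Go through the nonempty sets $F\subseteq T$ as before, treat $F\cup\{w\}$ immediately before $F$, and treat $\{w\}$ last. The choice of $W_{F\cup\{w\}}$ uses $Y|_{R_{F\cup\{w\}}}$ and the maps $W_{F\cup\{w,y\}}$ with $y\in T\setminus F$. The latter are restrictions of the maps $W_{F\cup\{y\}}$.

Thus the two consecutive steps produce $W_F$ from $Y|_{R_F}$, from $(W_{F\cup\{y\}})_{y\in T\setminus F}$ and from new randomness. By Claim 2 for $T\cup\{w\}$, the joint law of $W_F$ and these data is the one prescribed by $\rho_F$. Hence the two steps together have the same conditional law as the step at $F$ in the construction for $T$. This proves the claim.

\medskip

The set $\B^*$ is countable, and each of its finite subsets lies in $\bigcup_{z\in T}R_z$ for some $T$. By Claim 3 and Kolmogorov's extension theorem, the $P_T$ define a single law for $(Y,Y')$ on $\B^*$. Claim 2 gives (\ref{local}). An element $g\in G$ preserves the law of $Y$ and takes $\rho_F$ to $\rho_{gF}$. So it takes $P_T$ to $P_{gT}$, and the law of $(Y,Y')$ is invariant.
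\end{proof}

\subsection{Saturated processes}

Let $\omega$ be invariant, let $q$ be an interior cube and let $s_1,s_2,\dots$ be disjoint nonempty clopen subsets of $D(q)$. The joint law of $\omega(q,\emptyset)$ and $(\omega(q,s_i))_{i\geq1}$ depends only on the dimension of $q$, and it does not change when the $s_i$ are permuted. By de Finetti's theorem there is a random probability measure $\vartheta$ such that, given $\vartheta$ and $\omega(q,\emptyset)$, the $\omega(q,s_i)$ are independent with law $\vartheta$. For bounded $\varphi$ we have almost surely
\begin{equation}\label{lln}
\int\varphi\,d\vartheta=\lim_{L\to\infty}\frac1L\sum_{i\leq L}\varphi(\omega(q,s_i)).
\end{equation}

\begin{definition}
The process $\omega$ is {\bf saturated} if, in every dimension, $\vartheta$ is a function of $\omega(q,\emptyset)$. It is {\bf symmetric} if there is a Borel involution $\sigma$ of its value space with $\omega_{\bar a}=\sigma(\omega_a)$ for all $a$.
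\end{definition}

We get saturation by extending countably many times, in the manner of Austin's sated extensions \cite{Au2}.

\begin{proposition}\label{sat}
For every ergodic invariant process $X$ there is an ergodic, invariant, symmetric and saturated process $\omega$, with values in some standard Borel space $\Omega$, and a Borel map $\pi:\Omega\to S$ such that $(\pi(\omega_a))_a$ has the law of $X$.
\end{proposition}

\begin{proof}
Put $Y^0_a=(X_a,X_{\bar a})$. Given $Y^m$, let $Y'$ be the process provided by Lemma~\ref{glue} and put
$$Y^{m+1}_a=(Y^m_a,Y'_a,Y'_{\bar a}).$$
By induction these processes are invariant and symmetric. So is their projective limit $\omega_a=(Y^m_a)_{m\geq0}$.

Fix $q$ and the $s_i$ as above. Let $\varphi$ be a bounded function on $\Omega^{\{0,1\}^n}$ which depends only on the components of level $m$, and let $Y'$ be the process used to pass from $Y^m$ to $Y^{m+1}$. Put
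$$U_i=\varphi(Y^m(q,s_i)),\qquad V_i=\varphi\bigl((Y'_{q(v),i})_v\bigr).$$
Each $V_i$ is a function of $\omega(q,\emptyset)$. Apply (\ref{local}) to the sets $q(v)$ and $q(v)\cup s_i$ with $i\leq L$, using $s_{L+1},s_{L+2},\dots$ as the outside sets. It shows that $(U_1,\dots,U_L,V_1,\dots,V_L)$ has the law of $(U_1,\dots,U_{2L})$. By exchangeability the differences $U_i-U_{L+i}$ are orthogonal, so
$$\E\Bigl|\frac1L\sum_{i\leq L}(U_i-V_i)\Bigr|^2\leq\frac{4\|\varphi\|_\infty^2}{L}.$$
Hence these averages tend to $0$ almost surely as $L$ runs through the squares.

In each dimension, use this for a countable family of such functions $\varphi$ which separates probability measures. Now decompose the law of $\omega$ into ergodic components. The countably many almost sure statements just proved, and the symmetry, hold in almost every component. By (\ref{lln}) these components are saturated. Since the law of $X$ is extreme, almost every component projects onto it. Any component with these properties will do.
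\end{proof}

\section{The main theorem}

By Proposition~\ref{easy} it remains to show that every ergodic invariant process $X$ has a law of the form $\mathcal{L}(N,\iota,x_0,\kappa)$. Throughout this section $\omega$, $\sigma$ and $\pi$ are given by Proposition~\ref{sat}.

\subsection{Outline of the proof}

\noindent{\bf Step 1.} The interior laws of $\omega$ form a cubic coupling. Theorem~\ref{CS} then gives $\gamma:\Omega\to N$. For $a\in\B^*$ we put $c(a)=\gamma(\omega_a)$ and $c_k(a)=\gamma_k(\omega_a)$.

\medskip

\noindent{\bf Step 2.} The map $c$ extends to $\emptyset$ and $C$ so that it is a cube on every finite subalgebra. The value $c(\emptyset)$ is a constant $x_0$.

\medskip

\noindent{\bf Step 3.} On each facet $A_p$ the map $c$ is a Haar random cube rooted at $x_0$.

\medskip

\noindent{\bf Step 4.} The involution $\sigma$ descends to an antipodal involution of $N$.

\medskip

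\noindent{\bf Step 5.} Given $c$, the values of $\omega$ at different complementary pairs are independent.

\subsection{The cubic coupling}

\begin{lemma}
The interior laws of $\omega$ form a cubic coupling.
\end{lemma}

\begin{proof}
Consistency is Lemma~\ref{consistent}. Because of it, we only need to check conditional independence for the facets $v_n=0$ and $v_{n-1}=0$. Let $q$ be an interior $(n-2)$-cube. The triple $\omega(q,\emptyset),\omega(q,s_1),\omega(q,s_2)$ has the law of the coordinates in the union of these two facets. By saturation $\omega(q,s_1)$ and $\omega(q,s_2)$ are conditionally independent given $\omega(q,\emptyset)$, as required.

For ergodicity, let $K$ be the operator on the real space $L^2(\lambda)$ given by $\langle f,Kg\rangle=\int f\otimes g\,d\mu^1$. It is self-adjoint by consistency. Under $\mu^2$ the coordinates $10$ and $01$ are conditionally independent given the coordinate $00$. Their joint law is $\mu^1$, by consistency for the morphism $v\mapsto(v,1-v)$. Hence $\langle Kf,Kg\rangle=\langle f,Kg\rangle$, that is, $K^2=K$.

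Let $h=Kf$. If $a\subsetneq b$ are in $\B^*$ then
$$\E\bigl(h(\omega_a)-h(\omega_b)\bigr)^2=2\langle h,h\rangle-2\langle h,Kh\rangle=0.$$
Any two elements of $\B^*$ are joined by a finite path in $\B^*$ in which consecutive elements are comparable. So $h(\omega_a)$ almost surely does not depend on $a$. It is therefore $G_0$-invariant, and it is constant since $\omega$ is ergodic. Thus $Kf$ is constant for every $f$, which means that $\mu^1=\lambda\times\lambda$.
\end{proof}

\subsection{Finding the root}

\begin{lemma}\label{root}
Almost surely $c$ has a unique extension to $\B$ which is a cube on every finite subalgebra. The value $c(\emptyset)$ is almost surely equal to a constant $x_0$.
\end{lemma}

\begin{proof}
Almost surely, $c$ takes every interior cube to a cube of $N$. Fix $k$ and a subalgebra $A$ with $n\geq k+3$ atoms. For distinct atoms $p,p'$ the face $\{a\in A_p:p'\subseteq a\}$ is an interior cube. So $c_k$ is a corner on $A_p\setminus\{\emptyset\}$, and by (N2) it has a unique completion at $\emptyset$.

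Two facets $A_p$ and $A_{p'}$ meet in a face of dimension $n-2\geq k+1$ which contains $\emptyset$. Completion is unique on this face too, so all the facets give the same value $c_k(\emptyset)$. Now $c_k$ is a corner on $A\setminus\{C\}$, and its completion defines $c_k(C)$.

The restriction of a cube to a subalgebra is a cube, and so is its projection to a lower factor. By uniqueness, the two new values do not depend on $A$ and they are compatible as $k$ varies. This gives the extension and its uniqueness. Uniqueness also shows that $c(\emptyset)$ is a $G_0$-invariant function of $\omega$, so it is constant.
\end{proof}

\subsection{Equidistribution on facets}

\begin{lemma}\label{equi}
Let $A$ be a subalgebra with atoms $p,p_1,\dots,p_n$. Then $c|_{A_p}$ has law $\nu^n_{x_0}$.
\end{lemma}

\begin{proof}
Write $a_v=\bigcup_{v_i=1}p_i$. We have to show for every $k\geq1$ that the law of $c_k|_{A_p}$ is invariant under the $k$-th structure group of $\Cu^n_{x_0}(N)$.

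Let $V=\{v:1\leq|v|\leq k\}$. By (N2) a rooted cube of $N_k$ is determined by its values on $V$. Consider the functions
$$F(q)=\prod_{v\in V}f_v(q(v)),$$
where $f_v$ is continuous on $N_k$ and satisfies $f_v(x+z)=\chi_v(z)f_v(x)$ for a character $\chi_v$ of $Z_k$. By the Stone--Weierstrass theorem they span a dense space of continuous functions on the rooted cubes of $N_k$. Translation by a polynomial $u$ multiplies $F$ by $\prod_v\chi_v(u(v))$. So it is enough to prove that
\begin{equation}\label{vanish}
\E\prod_{v\in V}f_v(c_k(a_v))=0\quad\text{if some $\chi_v$ is nontrivial.}
\end{equation}

Among the vertices with nontrivial character let $w$ be maximal with respect to inclusion, and put $a=a_w$. Since $|w|\leq k$, we can choose disjoint nonempty clopen sets $t_1,\dots,t_k\subset a$ such that every atom of $A$ inside $a$ contains one of them and no atom is covered by their union. There are two kinds of vertices $v\in V\setminus\{w\}$.

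If $a\not\subseteq a_v$ then $a_v$ misses an atom inside $a$, so it is disjoint from some $t_j$.

If $a\subsetneq a_v$ then $\chi_v$ is trivial, so $f_v(c_k(a_v))$ is a function of $c_{k-1}(a_v)$. The sets $a_v\setminus\bigcup_{j\in J}t_j$ with $J\subseteq[k]$ form an interior $k$-cube. By (N2), $c_{k-1}(a_v)$ is a function of the values of $c_{k-1}$ at the sets with $J\neq\emptyset$. Each of these sets is disjoint from some $t_j$.

Thus the product in (\ref{vanish}) equals $f_w(c_k(a))\,H$, where $H$ is a bounded function of finitely many $\omega_b$, and each of these sets $b$ is disjoint from $p\cup t_j$ for some $j$. Let $A_j$ be the algebra generated by those $b$ which are disjoint from $p\cup t_j$. Then $p\cup t_j$ lies in one atom of $A_j$. As $a$ contains $t_j$ and misses $p$, we have $a\notin A_j$.

The function $H$ is an $L^2$-limit of linear combinations of products $g_1\cdots g_k$ as in Lemma~\ref{box}. Since $\chi_w$ is nontrivial we have $\E(f_w|N_{k-1})=0$, so $\|f_w\circ\gamma_k\|_{U^k}=0$ by (\ref{char}). Now Lemma~\ref{box} gives (\ref{vanish}).
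\end{proof}

\subsection{Finding the involution}

\begin{lemma}\label{inv}
There is an antipodal involution $\iota$ of $N$ with $\gamma\circ\sigma=\iota\circ\gamma$ almost everywhere.
\end{lemma}

\begin{proof}
If $q$ is an interior cube then so is $v\mapsto C\setminus q(\bar v)$. Together with Lemma~\ref{consistent} this shows that $\sigma$ preserves every $\mu^n$, and hence every seminorm $\|\cdot\|_{U^m}$. By (\ref{char}), $\sigma$ preserves the $\sigma$-algebra generated by $\gamma_k$ up to null sets.

So $\gamma_k\circ\sigma=\iota_k\circ\gamma_k$ almost everywhere for a Borel map $\iota_k:N_k\to N_k$ which preserves the Haar measures on cubes. By Lemma~\ref{cont} we may take $\iota_k$ to be continuous and cube preserving. The maps $\iota_k$ square to the identity and commute with the projections almost everywhere, and thus everywhere. They define a continuous cube preserving involution $\iota$ of $N$ with $\gamma\circ\sigma=\iota\circ\gamma$ almost everywhere.

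Almost surely the map $a\mapsto\iota(c(\bar a))$ agrees with $c$ on $\B^*$, and it is a cube on every finite subalgebra. By the uniqueness in Lemma~\ref{root} it agrees with $c$ on $\B$. In other words $c|_A=q^\sharp$ for $q=c|_{A_p}$. By Lemma~\ref{equi}, $q^\sharp$ is a cube for $\nu^n_{x_0}$-almost every $q$. This measure has full support, so $q^\sharp$ is a cube for every $q\in\Cu^n_{x_0}(N)$ and every $n$.

Finally let $q\in\Cu^n(N)$ be arbitrary. By (N4) there is $Q\in\Cu^{n+1}_{x_0}(N)$ with $Q(v,1)=q(v)$. Then $q^\sharp(v,e)=Q^\sharp(v,1-e,e)$, so $q^\sharp$ is a cube.
\end{proof}

\subsection{The independent part}

Let $(\lambda_x)_{x\in N}$ be the disintegration of $\lambda$ over $\gamma$. Define $\kappa(x)$ as the image of $\lambda_x$ under $y\mapsto(\pi(y),\pi(\sigma y))$. By Lemma~\ref{inv}, $\sigma$ takes $\lambda_x$ to $\lambda_{\iota x}$ for almost every $x$. So $\kappa$ has the required symmetry.

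Fix $z\in C$. The set $R_z$ contains exactly one member of each pair $\{a,\bar a\}$ in $\B^*$. Let $a_1,\dots,a_r$ be distinct elements of $R_z$ and let $f_1,\dots,f_r$ be bounded functions on $\Omega$. If $i\neq j$ then $a_j$ is not in the algebra $\{\emptyset,a_i,\bar a_i,C\}$. All the seminorms of $f_j-\E(f_j|\gamma)$ vanish by (\ref{char}). Hence Lemma~\ref{box} allows us to replace the $f_j$ by their conditional expectations one at a time:
$$\E\prod_jf_j(\omega_{a_j})=\E\prod_j\int f_j\,d\lambda_{c(a_j)}.$$

Therefore the joint law of the pairs $(X_{a_j},X_{\bar a_j})$ is obtained by first choosing $c$ and then sampling independently from the measures $\kappa(c(a_j))$. The sets $a_j$ lie in the facet $A_p$, where $A$ is the algebra they generate and $p$ is its atom containing $z$. By Lemma~\ref{equi} the map $c$ is a Haar cube rooted at $x_0$ on this facet. This is the definition of $\mathcal{L}(N,\iota,x_0,\kappa)$, and the proof of Theorem~\ref{main} is complete. \qed

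\section{A consequence of the main theorem}

\noindent{\it Proof of Theorem~\ref{unions}.}
The processes described in the theorem are union invariant by Lemma~\ref{restrict}. We show that they are extreme. Two polynomials in disjoint sets of variables, both vanishing at $0$, are restrictions of their sum. By Lemma~\ref{haar} it follows that the restrictions of the process to the subsets of two disjoint finite sets are independent.

Let $E$ be an event depending on the subsets of $[n]$, and let $E_1,E_2,\dots$ be its copies on disjoint blocks of size $n$. Under any union invariant law $P'$ these events are exchangeable, so $P'(E_1\cap E_2)\geq P'(E)^2$. If our law is $P=(P'+P'')/2$ with union invariant $P',P''$, then
$$P(E)^2=P(E_1\cap E_2)\geq\frac{P'(E)^2+P''(E)^2}{2}.$$
This forces $P'(E)=P''(E)$. Hence $P$ is extreme.

Conversely let $X$ have an extreme union invariant law. On a subalgebra of $\B$ with atoms $p_1,\dots,p_n$, give the sets $\bigcup_{i\in I}p_i$ the joint law of the $X_I$. By union invariance these laws are consistent and do not depend on the numbering of the atoms. They define an invariant process $\tilde X$ on $\B^*$.

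Fix disjoint sets $s_1,s_2,\dots\in\B^*$ and put $s_I=\bigcup_{i\in I}s_i$. Restriction to the sets $s_I$ takes every invariant process to a union invariant one, and it takes the law of $\tilde X$ to the law of $X$. Since the latter is extreme, almost every ergodic component of $\tilde X$ restricts to it.

Apply Theorem~\ref{main} to such a component. The sets $s_I$ belong to different complementary pairs, and any finitely many of them lie in a facet $A_p$. So $I\mapsto c(s_I)$ is the Haar cube rooted at $x_0$. Given this cube, the values at the $s_I$ are independent, and their laws are the first marginals of the measures $\kappa(c(s_I))$. \qed

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Exchangeability and related topics}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII, Lecture Notes in Math. 1117, Springer, 1985.

\bibitem{ACS} O. Antol\'in Camarena, B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

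\bibitem{Au1} T. Austin, \emph{On the geometry of a class of invariant measures and a problem of Aldous}, arXiv:0808.2268.

\bibitem{Au2} T. Austin, \emph{Pleasant extensions retaining algebraic structure, I}, J. Anal. Math. 125 (2015).

\bibitem{C1} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Analysis 2017:15.

\bibitem{C2} P. Candela, \emph{Notes on compact nilspaces}, Discrete Analysis 2017:16.

\bibitem{CGS} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{On $\mathbb{F}_2^\omega$-affine-exchangeable probability measures}, arXiv:2203.08915.

\bibitem{CS} P. Candela, B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. 287 (2023); arXiv:1803.08758.

\bibitem{JT} C. Jahel, T. Tsankov, \emph{Invariant measures on products and on the space of linear orders}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2007.00281.

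\bibitem{Ka} O. Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer, 2005.

\bibitem{Sz} B. Szegedy, \emph{On higher order Fourier analysis}, arXiv:1203.2260.

\end{thebibliography}

\end{document}
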